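\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}{Definition}[section]
\newenvironment{rmk}{\begin{trivlist}\item[]{\bf Remark:}}{\end{trivlist}}
\newenvironment{ex}{\begin{trivlist}\item[]{\bf Example:}}{\end{trivlist}}
\newenvironment{prf}{\begin{trivlist}\item[]{\bf Proof: }}{\hfill$\blacksquare$\end{trivlist}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mc}{\mathcal}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Minimising D--branes are calibrated}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\textbf{Abstract}}\noindent
A D--brane which is calibrated in the generalised sense minimises its energy. We prove the converse. On any closed manifold, with arbitrary metric, $H$--flux, dilaton and Ramond--Ramond potential, the least energy in a stable bordism class of branes equals the best bound given by a measurable generalised calibration. This holds for quantised flux and without passing to multiples. In dimension four it holds even among the connections on one line bundle, which yields an explicit test for minimality of solutions to the Born--Infeld equations. Finally, we T--dualise arbitrary branes and show that T--duality preserves minimisers.

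\tableofcontents

\section{Introduction}

This paper is about the converse of the calibration principle. We show that for D--branes, unlike ordinary submanifolds, every minimiser is calibrated.

Recall that a submanifold calibrated by a closed form has least volume in its homology class~\cite{hala82}. The converse is false. The shortest non--contractible loop in $\R P^3$ is not calibrated, and a multiple of a curve can bound less than the corresponding multiple of the area~\cite{yo63},~\cite{mo84},~\cite{wh84}. By a theorem of Federer~\cite{fe74}, calibrations compute only the least volume over {\em real} cycles.

A D--brane carries in addition a $2$--form $\mc F$. In a background $(M,g,H,\phi,C)$ it is a map $j:L\to M$ with $d\mc F+j^*H=0$, and its energy is
\[
\mc E(L)=\int_Le^{-\phi}\sqrt{\det(j^*g+\mc F)}-\int_Le^{-\mc F}\wedge j^*C .
\]
Gmeiner and Witt~\cite{gmwi06}, in parallel with Koerber~\cite{ko05} and Martucci and Smyth~\cite{masm05}, introduced calibrations for this functional. These are even or odd forms $\rho$, and if $d_H\rho=d_HC$, where $d_H=d+H\wedge$, then the branes they calibrate minimise $\mc E$. Evslin and Martucci~\cite{evma07} extended this to networks of branes of varying dimension. For line bundles on K\"ahler, $G_2$-- and $Spin(7)$--manifolds see~\cite{jaya17},~\cite{kaya22}. In all these works the calibration is given in advance, and nothing is said about minimisers when there is none to hand.

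We compare $L$ with all branes bordant to a {\em stabilisation} $L\times S^2\times\ldots\times S^2$, where each sphere carries one unit of flux. Bordism and stabilisation are among the moves which define K--homology~\cite{bado82}, and they preserve the {\em charge} of $L$, a class in twisted homology. Our main result is the following (cf. Theorem~\ref{main} and Corollary~\ref{conseq}).
\begin{itemize}
\item The infimum of $\mc E$ over these competitors equals the largest lower bound given by a bounded measurable calibration with $d_H\rho=d_HC$. In particular, {\em a brane is minimising if and only if it is calibrated}.
\item The same is true if all fluxes are required to be quantised. Thus the least energy depends only on the real charge, and the classical gap between integral and real cycles closes.
\item The energy is bounded below if and only if a calibration with $d_H\rho=d_HC$ exists.
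\end{itemize}

The competitors in this theorem may have larger dimension than $L$, and they are embedded only after flat directions are added to $M$. For a brane filling a four--manifold neither is needed (cf. Theorem~\ref{four} and Corollary~\ref{kahler}, where $H=C=0$).
\begin{itemize}
\item The calibration bound is already the infimum over the closed $2$--forms $F$ in one cohomology class. A smooth minimiser is calibrated by a {\em smooth} form.
\item A solution of the Born--Infeld equations is a global minimiser if and only if
\[
\max_M\,e^{-\phi}\frac{\Pf F-1}{\sqrt{\det(1+F)}}\;\le\;\min_M\,e^{-\phi}\frac{\Pf F+1}{\sqrt{\det(1+F)}} .
\]
\item On a K\"ahler surface the BPS bound is sharp for {\em every} $(1,1)$--class, including those for which the deformed Hermitian Yang--Mills equation has no solution.
\end{itemize}
We do not know whether the first of these three statements extends to higher dimensions.

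Lastly we turn to T--duality. In~\cite{gmwi06}, calibrated branes are dualised locally, provided they are transversal to the circle action or invariant under it. We attach a global T--dual to every brane and prove that it is minimising exactly when the original brane is (Theorem~\ref{tdual}).

Several ideas are borrowed. The duality argument follows Federer~\cite{fe74} and rests on Wolfe's theorem~\cite{wh57}. Replacing a brane by a small sphere with flux is familiar from the dielectric effect~\cite{my99}. Our local model in dimension four is a singular abelian instanton of the kind found by Seiberg and Witten~\cite{sewi99}, used in the way cavities are used in elasticity~\cite{ba82}. The T--dual brane is a geometric form of the integral transform in~\cite{bem04}. Two mechanisms are responsible for the absence of a gap. Flux can be divided into fractions which travel along tubes of zero energy, and in dimension four the charge $F\wedge F$ can be moved at no cost.

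The paper is organised as follows. Section~\ref{setup} sets up branes and calibrations. Section~\ref{minimising} proves the main theorem, Section~\ref{dimfour} deals with four--manifolds, and Section~\ref{tduality} with T--duality.

\section{Branes and generalised calibrations}\label{setup}

Throughout, $M^n$ is a closed oriented manifold with a Riemannian metric $g$, a closed $3$--form $H$, a function $\phi$ and an even or odd form $C$, all smooth. Calibrations and the dimensions of branes have the parity of $C$. A factor $e^{-\phi}$ appearing in~\cite{gmwi06} is absorbed into $\rho$ and $C$. The letter $K$ denotes constants.

\subsection{Pure spinors}

Let $T$ be a Euclidean vector space. For a linear map $\ell:\R^k\to T$ and $F\in\Lambda^2\R^{k*}$, define $\tau(\ell,F)\in\Lambda^*T$ by
\[
\rho\big(\tau(\ell,F)\big)=(e^{-F}\wedge\ell^*\rho)(e_1,\ldots,e_k),\qquad\rho\in\Lambda^*T^*.
\]
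For injective $\ell$ these are the pure spinors of~\cite{gmwi06}, written as multivectors. Other maps give nothing new.

\begin{lem}\label{spinor}
{\rm(i)} We have $|\tau(\ell,F)|=\sqrt{\det(\ell^*g+F)}$.

\noindent{\rm(ii)} Each $\tau(\ell,F)$ is a multiple of some $\tau(\ell',F')$ with $\ell'$ injective. If $k\geq\dim T-1$, then conversely every pure spinor of the parity of $k$ is a multiple of some $\tau(\ell,F)$ on $\R^k$.
\end{lem}

\begin{prf}
A change of basis multiplies $\tau$ by its determinant and respects (i). If $\ell$ is injective, take an orthonormal basis with $F=\sum\lambda_ie^{2i-1}\wedge e^{2i}$. Then $\tau=\bigwedge_i(e_{2i-1}\wedge e_{2i}-\lambda_i)$, times $e_k$ if $k$ is odd, and (i) follows.

Now let $0\neq v\in\ker\ell$. If $F(v,\cdot)=0$, both sides of (i) vanish. Otherwise choose $w$ with $F(v,w)=1$, and let $\ell',F'$ be the restrictions to the $F$--orthogonal complement of $v$ and $w$. In an adapted basis $F=v^*\wedge w^*+F'$, so $\tau(\ell,F)=-\tau(\ell',F')$. Expanding along the row and the column of $v$ gives $\det(\ell^*g+F)=\det(\ell'^*g+F')$. Induction proves (i) and the first part of (ii). Reading the last step backwards proves the second part.
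\end{prf}

\begin{definition}
A bounded measurable form $\rho$ on $M$ is a {\em calibration} if at almost every point $|\rho(\tau)|\le e^{-\phi}|\tau|$ for all pure spinors $\tau$. It is {\em admissible} if $d_H(\rho-C)=0$ as a distribution.
\end{definition}

\noindent Unlike~\cite{gmwi06}, we do not ask for equality to occur at every point.

\subsection{Branes}

A {\em pair} on a manifold $N$ consists of a smooth map $j:N\to M$ and a form $\mc F\in\Omega^2(N)$ with $d\mc F+j^*H=0$. Pairs pull back under smooth maps, and we usually omit them from the notation. For $N$ compact and oriented put
\[
E(N)=\int_Ne^{-\phi}\sqrt{\det(j^*g+\mc F)},\quad I_\rho(N)=\int_Ne^{-\mc F}\wedge j^*\rho,\quad\mc E(N)=E(N)-I_C(N).
\]
By Lemma~\ref{spinor}, $|I_\rho(N)|\le\sup(e^\phi|\rho|)\,E(N)$. Moreover, {\em a pair pulled back from a manifold of lower dimension has $E=0$}. Stokes' theorem reads $I_\rho(\partial N)=I_{d_H\rho}(N)$.

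\begin{definition}
{\rm(i)} A {\em brane} is a closed oriented manifold $L$ with a pair. Its {\em charge} $\gamma$ is the linear form $\langle[\sigma],\gamma\rangle=I_\sigma(L)$ on $d_H$--cohomology.

\noindent{\rm(ii)} Branes $L$ and $L'$ are {\em homologous} if their pairs extend over a compact oriented manifold with boundary $L'-L$.

\noindent{\rm(iii)} A {\em stabilisation} of $(L,j,\mc F)$ is a brane $(L\times S^2,j,\mc F-\beta)$, where $\beta\geq0$ is a $2$--form on $S^2$ with integral $1$.

\noindent{\rm(iv)} A {\em competitor} for $L$ is a brane homologous to an iterated stabilisation of $L$. We write $m(L)$ for the infimum of $\mc E$ over all competitors, and call $L$ {\em minimising} if $\mc E(L)=m(L)$.
\end{definition}

\noindent Stabilisation preserves $E$ and all $I_\rho$, so competitors have the same charge as $L$.

\begin{rmk}
Choose an embedding $e:L\to\R^N$. Then $(j,\epsilon e)$ embeds $L$ in $M\times\R^N$, and its energy tends to $\mc E(L)$ as $\epsilon\to0$. Hence our branes are limits of the embedded pairs of~\cite{gmwi06} in a background with flat transverse directions.
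\end{rmk}

\subsection{The calibration bound}

We need a smoothing operator adapted to $H$. Let $X_1,\ldots,X_l$ be vector fields spanning $TM$. For $y\in\R^l$ let $\psi_y=\Psi(y,\cdot)$ be the time--one flow of $\sum y_iX_i$. The homotopy formula gives a $2$--form $\Gamma$ on $\R^l\times M$ with $d\Gamma=H-\Psi^*H$, whose restriction $\Gamma_y$ to $\{y\}\times M$ vanishes for $y=0$. A pair on $N$ thus extends to a pair on $\R^l\times N$ with slices
\[
N_y=(N,\ \psi_y\circ j,\ \mc F+j^*\Gamma_y).
\]
Put $\rho_y=e^{-\Gamma_y}\wedge\psi_y^*\rho$. The operator $\rho\mapsto\rho_y$ moves spinors by an amount $O(|y|)$ relative to their norm. So by Lemma~\ref{spinor}, for $|y|\le1$,
\begin{equation}\label{move}
I_\rho(N_y)=I_{\rho_y}(N),\qquad E(N_y)\le(1+K|y|)E(N).
\end{equation}
Let $\eta_r$ be a smooth probability density supported in $|y|\le r$, and define
\[
\mc S_r\rho=\int\eta_r(y)\,\rho_y\,dy .
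\]
For small $r$ the maps $y\mapsto\psi_y(x)$ are submersions there, so $\mc S_r$ has a smooth kernel. It commutes with $d_H$. It induces the identity on cohomology, for if $d_H\rho=0$ then the $\rho_y$ are slices of the $d_H$--closed form $e^{-\Gamma}\wedge\Psi^*\rho$. If $\rho$ is a calibration, so is $\mc S_r\rho/(1+Kr)$. Finally, $\mc S_rC\to C$ uniformly as $r\to0$.

Distributions and smooth forms have the same $d_H$--cohomology. For an admissible calibration $\rho$ and a brane $L$ of charge $\gamma$ we therefore get
\[
\langle[\rho-C],\gamma\rangle=I_{\mc S_r(\rho-C)}(L)\le(1+Kr)E(L)-I_{\mc S_rC}(L).
\]
Letting $r\to0$ gives the calibration principle:
\begin{equation}\label{easy}
\mc E(L)\geq b(\gamma):=\sup\big\{\langle[\rho-C],\gamma\rangle\ \big|\ \rho\text{ an admissible calibration}\big\},
\end{equation}
where $\sup\emptyset=-\infty$. We say that $L$ is {\em calibrated} by $\rho$ if $\mc E(L)=\langle[\rho-C],\gamma\rangle$. For continuous $\rho$ this means $\rho(\tau)=e^{-\phi}|\tau|$ everywhere along $L$, which is the usual condition.

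\section{Minimising branes}\label{minimising}

\begin{thm}\label{main}
For every brane $L$ of charge $\gamma$,
\[
m(L)=b(\gamma).
\]
If this number is finite, the supremum in~\eqref{easy} is attained. If $\dim L\geq n$, the infimum is approached by competitors which are joined to $L\times S^2$ by a bordism with handles of index $0$ and $1$ only.
\end{thm}

\noindent After stabilising we may assume $k=\dim L\geq n$, and we do so for the rest of the proof.

\subsection{Cochains}

A {\em $p$--cell} is a pair on the standard simplex $\Delta^p$. Let $\mc C_p$ be the real vector space with the $p$--cells as a basis. Restriction to faces defines a boundary operator $\partial$. We extend $I_\rho$ linearly, and put
\[
E\Big(\sum c_is_i\Big)=\sum|c_i|E(s_i),\qquad\mc E=E-I_C .
\]
A {\em bounded cocycle} is a linear map $\Phi:\mc C_k\to\R$ with $\Phi\circ\partial=0$ and $|\Phi|\le KE$. It has two elementary properties.
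\begin{itemize}
\item[(a)] {\em $\Phi$ is invariant under linear subdivision and, up to the sign of the permutation, under reordering of vertices.} Indeed, the two chains in question are affine cycles of $(\Delta^k,\partial\Delta^k)$ in the same class. By the cone construction they differ by a boundary and a chain lying in the faces, and the latter has $E=0$.
\item[(b)] {\em For a pair on $[0,1]\times\Delta^k$, the values of $\Phi$ on the two ends differ by at most $KE([0,1]\times\partial\Delta^k)$.} This follows from the prism decomposition, which also shows that $\Phi$ agrees on homotopic cycles.
\end{itemize}
By (b), $\Phi(s_y)$ is a locally Lipschitz function of $y$, so we can define
\[
\Phi_r(s)=\int\eta_r(y)\,\Phi(s_y)\,dy .
\]
This is a cocycle which agrees with $\Phi$ on cycles.

We use Wolfe's theorem~\cite[Ch.~IX]{wh57} in the following form. Let $X$ be a linear function on the polyhedral $k$--chains in an open convex subset of Euclidean space, which vanishes on boundaries and is bounded by a multiple of the mass. Then there is a bounded measurable $k$--form $\alpha$, unique almost everywhere, such that for each affine simplex, $X$ is given by integration of $\alpha$ on almost all of its translates.

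\begin{prp}\label{cocycle}
Let $\Phi$ be a bounded cocycle. For small $r$ there is a smooth $d_H$--closed form $\sigma_r$ with $\Phi_r=I_{\sigma_r}$.
\end{prp}

\begin{prf}
{\em Step 1.} Let $U$ be a coordinate ball, with $H=dB$ near its closure. Let $\omega$ be the standard symplectic form on $\R^{2k}$. We equip $Y=U\times\R^{2k}$ with the pair consisting of the projection to $U$ and the form $\omega-B$. Every smooth simplex $f:\Delta^k\to Y$ then induces a cell, and we write $\Phi(f)$ for the value of $\Phi$ on it.

Conversely, every cell $(j,\mc F)$ with image in $U$ arises in this way. Indeed, $\mc F+j^*B$ is closed, hence of the form $\sum_{i=1}^kdt_i\wedge da_i$ in affine coordinates $t_i$ on $\Delta^k$, and we take $f=(j,t,a)$.

We have $|\Phi(f)|\le K\vol(f)$. By (a), $\Phi$ descends to polyhedral chains in $Y$, so Wolfe's theorem provides a form $\alpha$. An affine symplectic map of $\R^{2k}$ does not change the induced cells. By uniqueness, $\alpha$ is invariant under all these maps. The $Sp(2k,\R)$--invariant constant forms on $\R^{2k}$ are the polynomials in $\omega$. Hence $\alpha$ is the part of degree $k$ of $e^{-\omega}\wedge\xi$, for a bounded measurable form $\xi$ on $U$.

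\smallskip\noindent{\em Step 2.} Let $\xi_\delta$ be the convolution of $\xi$ with a mollifier $\chi_\delta$ on $\R^n$. If $f$ is affine and $\delta$ is small, then
\begin{equation}\label{mollify}
\int_{\R^n}\chi_\delta(v)\,\Phi(f-v)\,dv=\int_{\Delta^k}f^*(e^{-\omega}\wedge\xi_\delta).
\end{equation}
For smooth $f$, interpolate affinely on the edgewise subdivision of $\Delta^k$ of mesh $1/N$. The interpolants converge to $f$ uniformly, and so do their derivatives on the small simplices. Thus the right hand side of~\eqref{mollify} converges. Apply the prism operator to the straight homotopy between $f$ and its interpolant. The terms over interior faces cancel, and those over $\partial\Delta^k$ have total volume $O(1/N)$. Together with (a), this shows that the left hand side converges too. So~\eqref{mollify} holds for smooth $f$.

By (b), its left hand side tends to $\Phi(f)$ as $\delta\to0$. Put $\zeta_\delta=e^{-B}\wedge\xi_\delta$ and $\zeta=e^{-B}\wedge\xi$. We have shown that
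\[
\Phi(s)=\lim_{\delta\to0}I_{\zeta_\delta}(s)\quad\text{for every cell $s$ in $U$.}
\]
The forms $\zeta_\delta$ are uniformly bounded and tend to $\zeta$ in $L^1_{loc}$.

\smallskip\noindent{\em Step 3.} Cover $M$ by finitely many open sets $U'\Subset U$, and take $r$ so small that $\psi_y(U')\Subset U$ for $|y|\le r$. For a cell $s$ in $U'$, dominated convergence and~\eqref{move} give
\[
\Phi_r(s)=\lim_{\delta\to0}I_{\mc S_r\zeta_\delta}(s)=I_{\mc S_r\zeta}(s),
\]
because $\mc S_r$ has a smooth kernel.

Any $(\ell,F)$ at a point is realised by a cell, and we may shrink this cell. Since $k\geq n$, Lemma~\ref{spinor} shows that a continuous form is determined by its integrals over $k$--cells. Hence the smooth forms $\mc S_r\zeta$ patch to a global form $\sigma_r$. By (a), $\Phi_r=I_{\sigma_r}$ on all cells. Finally, $I_{d_H\sigma_r}(u)=\Phi_r(\partial u)=0$ for all $(k+1)$--cells $u$, so $d_H\sigma_r=0$.
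\end{prf}

\subsection{Dividing the flux}

A smooth triangulation of $L$ with ordered vertices gives a cycle $z_0\in\mc C_k$ with $I_\rho(z_0)=I_\rho(L)$. We now show that every real cycle homologous to $z_0$ can be imitated by a brane.

\begin{prp}\label{surgery}
Let $c\in\mc C_{k+1}$ and $\epsilon>0$. Then there is a brane $L'$ with
\[
\mc E(L')\le\mc E(z_0+\partial c)+\epsilon,
\]
which is joined to a stabilisation of $L$ by a bordism with handles of index $0$ and $1$.
\end{prp}

\begin{prf}
By continuity we may assume that $c$ has rational coefficients. Write $qc=\sum\varepsilon_iu_i$, where $q$ is a positive integer, the $u_i$ are cells and $\varepsilon_i=\pm1$. Put $z=z_0+\partial c$.

Let $D$ be a closed $2$--disc, and let $\beta_0\geq0$ be a $2$--form supported in its interior with integral $1/q$. For a cell $s=(j,\mc F)$ let $s\times D$ be the pair $(j,\mc F-\beta_0)$ on the product of the simplex with $D$. Then
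\begin{equation}\label{block}
E(s\times D)=E(s)/q,\qquad I_C(s\times D)=I_C(s)/q .
\end{equation}
For a $k$--cell $s$ we call $s\times D$ a {\em block}. Embed $q$ disjoint copies of $D$ in $S^2$, and stabilise $L$ with the sum of the $q$ copies of $\beta_0$. Consider
\[
N=(L\times S^2)\ \sqcup\ \coprod_i\varepsilon_i\,\partial(u_i\times D).
\]
It contains one block $\pm s\times D$ for each term $\pm s$ of the sum $qz_0+\sum\varepsilon_i\partial u_i=qz$. The rest of $N$ consists of the product of $L$ with the complement of the discs, and of the pieces $\Delta^{k+1}\times\partial D$. There the pair is pulled back from $L$ and $\Delta^{k+1}$ respectively, so the rest has $E=0$.

Fix $\delta>0$. Choose a smooth convex body $Q$ in the interior of $\Delta^k\times D$ such that every block has $E<\delta$ outside $Q$. Round off the edges of the convex bodies $\Delta^{k+1}\times D$, so slightly that a neighbourhood of each copy of $Q$ is untouched and the rounded parts have $E<\delta$. Now $N$ is a smooth brane, obtained from $L\times S^2$ by adding the boundaries of balls. These balls are the $0$--handles.

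Suppose the blocks $s\times D$ and $-s\times D$ both occur. Their copies of $Q$ have opposite orientations and carry the same pair near $Q$. Attach a $1$--handle $Q\times[0,1]$ along them, with the pair pulled back from $Q$. On the boundary this replaces the two copies of $Q$ by $\partial Q\times[0,1]$, which has $E=0$. Rounding the corners changes $E$ and $I_C$ as little as we please.

Repeat this until no opposite blocks remain, and call the result $L'$. If $s$ has coefficient $z_s$ in $z$, then exactly $q|z_s|$ blocks $s\times D$ survive, each with the sign of $z_s$. By~\eqref{block}, $\mc E(L')=\mc E(z)+O(\delta)$.
\end{prf}

\subsection{Proof of the theorem and consequences}

\begin{trivlist}\item[]{\bf Proof of Theorem~\ref{main}:}
For $z\in\mc C_k$ put $p(z)=\inf_c\mc E(z+\partial c)$. By~\eqref{easy} and Proposition~\ref{surgery},
\[
b(\gamma)\le m(L)\le p(z_0).
\]
If $p(z_0)=-\infty$, we are done. Otherwise $p(z)\geq p(z_0)-\mc E(z_0-z)$ is finite for all $z$, and $p$ is sublinear because $\mc E$ is. The Hahn--Banach theorem gives a linear map $\Phi\le p$ with $\Phi(z_0)=p(z_0)$. As $p\le0$ on boundaries, $\Phi\circ\partial=0$. As $p\le\mc E$, we have $|\Phi+I_C|\le E$. In particular, $\Phi$ is a bounded cocycle.

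Let $\sigma_r$ be given by Proposition~\ref{cocycle}. Then $I_{\sigma_r}(L)=\Phi_r(z_0)=p(z_0)$. By~\eqref{move}, every cell $s$ satisfies
\[
\big|I_{\sigma_r+\mc S_rC}(s)\big|=\Big|\int\eta_r(y)\,(\Phi+I_C)(s_y)\,dy\Big|\le(1+Kr)E(s).
\]
Shrinking cells and using Lemma~\ref{spinor}, we see that $(\sigma_r+\mc S_rC)/(1+Kr)$ is a calibration.

Along a sequence $r\to0$, the forms $\sigma_r$ therefore converge weak--$*$ in $L^\infty$ to a $d_H$--closed form $\sigma$. The calibration condition is convex and closed, so $\rho=\sigma+C$ is an admissible calibration. The pairing with $\gamma$ is weak--$*$ continuous, since it can be computed after applying one fixed smoothing operator. Hence $\langle[\rho-C],\gamma\rangle=p(z_0)$, and $b(\gamma)=m(L)=p(z_0)$.
\hfill$\blacksquare$\end{trivlist}

\begin{cor}\label{conseq}
{\rm(i)} A brane is minimising if and only if it is calibrated by an admissible calibration.

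\noindent{\rm(ii)} The least energy $m(L)$ depends only on the charge. For $C=0$ it is a norm of the charge.

\noindent{\rm(iii)} An admissible calibration exists if and only if $\mc E\geq0$ on all branes of charge zero. If none exists, then $m(L)=-\infty$ for every $L$.
\end{cor}

\begin{prf}
All this is contained in Theorem~\ref{main}. For (ii), note that a small multiple of any smooth $d_H$--closed form is a calibration. For (iii), apply the theorem to a brane of charge zero.
\end{prf}

\begin{rmk}
Suppose that $H$ is the curvature of a gerbe. The flux is {\em quantised} if $\mc F$ is the curvature of a line bundle twisted by this gerbe. Let $Z$ be the bordism of Proposition~\ref{surgery}. The obstruction to extending such a bundle with connection from $L\times S^2$ to $Z$, with the given curvature, lies in $H^2(Z,L\times S^2;\R/\Z)$. This group vanishes, as there are only $0$-- and $1$--handles. For the same reason $Spin^c$--structures extend.

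Hence {\em Theorem~\ref{main} and Corollary~\ref{conseq} hold unchanged for quantised branes}, and the competitors can be taken in the same twisted K--homology class~\cite{bado82},~\cite{bcw13}. In particular, for $C=0$, torsion classes have least energy zero. The competitors have structure on arbitrarily small scales, so this is a statement about the classical functional $\mc E$.
\end{rmk}

\begin{ex}
Stabilisation cannot be omitted. Let $L=\R P^1\subset\R P^3$ with $H=\phi=C=0$. Every homologous $1$--dimensional brane is at least as long as $L$. But the charge of $L$ vanishes, so $m(L)=0$. The construction above splits the flux on $L\times S^2$ into two halves and cancels them against each other across a surface bounding $2L$.
\end{ex}

\section{Space--filling branes in dimension four}\label{dimfour}

In this section $M$ is connected, $n=4$ and $H=C=0$. We consider only the branes $(M,\mathrm{id},-F)$, where $F$ is a smooth closed $2$--form in a fixed class $a\in H^2(M;\R)$. They all have the same charge $\gamma_a$. If $a$ is integral, we are thus varying the connection on a fixed line bundle.

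Let $\varpi$ be the volume form, and define $\Pf F$ by $F\wedge F=2\Pf F\,\varpi$. Then
\[
E(F)=\int_Me^{-\phi}\,W(F)\,\varpi,\qquad W(F)=|e^F|=\sqrt{1+|F|^2+(\Pf F)^2}.
\]
The Euler--Lagrange equation of $E$ is the {\em Born--Infeld equation}
\begin{equation}\label{bi}
d\Big(e^{-\phi}\,\frac{\star F+(\Pf F)\,F}{W(F)}\Big)=0 .
\end{equation}

\begin{thm}\label{four}
{\rm(i)} We have $\inf_{F\in a}E(F)=b(\gamma_a)$.

\noindent{\rm(ii)} For a smooth $F\in a$ the following are equivalent.
\begin{itemize}
\item[{\rm(A)}] $F$ minimises $E$ in the class $a$.
\item[{\rm(B)}] $F$ is calibrated by a smooth closed calibration.
\item[{\rm(C)}] $F$ solves~\eqref{bi}, and
\begin{equation}\label{test}
\max_M\,e^{-\phi}\frac{\Pf F-1}{W(F)}\le\min_M\,e^{-\phi}\frac{\Pf F+1}{W(F)} .
\end{equation}
\end{itemize}
\end{thm}

\subsection{The convex hull of the pure spinors}

For an even form $T=\lambda+F+\mu\varpi$ put
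\[
N_\pm(T)=\sqrt{(\lambda\mp\mu)^2+2|F^\pm|^2},\qquad N=\max(N_+,N_-),
\]
where $F^\pm$ are the self--dual and anti--self--dual parts of $F$. From $2\Pf F=|F^+|^2-|F^-|^2$ we get
\[
N_+^2-N_-^2=4(\Pf F-\lambda\mu),\qquad N_\pm(e^F)=W(F).
\]
So the forms $\pm e^F/W(F)$ are dense in $\{N_+=N_-=1\}\cong S^3\times S^3$, whose convex hull is the unit ball of $N$. By Lemma~\ref{spinor} with $k=4$, and since invertible maps $\ell$ are dense, $\rho$ is a calibration if and only if almost everywhere
\begin{equation}\label{dualnorm}
\star[T\wedge\rho]^4\le e^{-\phi}N(T)\quad\text{for all }T.
\end{equation}
The main step is to show that $N$ is the relaxation of $W$. We abbreviate $N(1+F+\mu\varpi)$ to $N(F,\mu)$.

\begin{prp}\label{relax}
Let $F\in a$, and let $\mu$ be a smooth function with $\int_M(\Pf F-\mu)\varpi=0$. Then
\[
\inf_{F'\in a}E(F')\le\int_Me^{-\phi}N(F,\mu)\,\varpi .
\]
\end{prp}

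\subsection{Cavities}

On $\C^2\setminus0$ let
\[
\vartheta=\frac1{2|z|^2}\sum_i(x_i\,dy_i-y_i\,dx_i).
\]
This form is pulled back from $S^3$, so $d\vartheta\wedge d\vartheta=0$. The standard K\"ahler form is $\omega_0=d(|z|^2\vartheta)$. For a function $h$ of $|z|$, the form $d(h\vartheta)$ has type $(1,1)$, and its eigenvalues with respect to $\omega_0$ are $h/|z|^2$ and $h'/(2|z|)$. In particular,
\begin{equation}\label{shell}
\frac12\int_{R_1<|z|<R_2}d(h\vartheta)\wedge d(h\vartheta)=\frac{\pi^2}2\big(h(R_2)^2-h(R_1)^2\big).
\end{equation}
We say that a $1$--form $\alpha$ has a {\em cavity} of strength $\nu$ and sign $\varepsilon=\pm1$ at $p$ if $\alpha-\nu\vartheta$ is smooth near $p$, in some chart of orientation $\varepsilon$ centred at $p$. In what follows, $d\alpha$ is computed away from the cavities.

\begin{lem}\label{model}
Let $F$ be a constant $2$--form on $\R^4$ with $F^+\neq0$, and let $\mu<\Pf F$. There are oriented linear coordinates $z$, and for each $R>0$ a $1$--form $\alpha$ supported in $B=\{|z|\le R\}$, with the following properties. It is locally Lipschitz away from $0$ and has a cavity of sign $+1$ at $0$. The form $d\alpha$ depends only on $z/R$, and $d\alpha$ and $d\alpha\wedge d\alpha$ are integrable. Finally, if $\nu$ is the strength of the cavity,
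\[
\int_BW(F+d\alpha)\,\varpi=N(F,\mu)\vol B,\qquad\frac{\pi^2}2\nu^2=(\Pf F-\mu)\vol B .
\]
\end{lem}

\begin{prf}
Write $F^+=s\omega/2$, where $s>0$ and $\omega$ is the K\"ahler form of an orthogonal complex structure. Then $F$ has type $(1,1)$ and trace $s$. Put $t=(1-\mu)/s$ and $\chi=F+t\omega$. Then
\[
\Pf\chi=1+t^2+(\Pf F-\mu)>1+t^2 .
\]
Since $\mu<\Pf F\le s^2/4$, the trace $s+2t$ of $\chi$ is positive. So $\chi$ is a positive form, and we choose complex linear coordinates $z$ with $\chi=\omega_0$. Define
\[
\kappa=\frac{1+t^2}{\Pf\chi}\in(0,1),\qquad h=\sqrt{\kappa|z|^4+(1-\kappa)R^4},\qquad\alpha=(h-|z|^2)\,\vartheta\ \text{ on }B .
\]
This form vanishes on $\partial B$ and has a cavity of strength $\nu=\sqrt{1-\kappa}\,R^2$. As $\Pf\chi\cdot\vol B=\pi^2R^4/2$, the formula for $\nu$ follows.

The form $\chi'=\chi+d\alpha=d(h\vartheta)$ is positive of type $(1,1)$, with $|\chi'|=O(|z|^{-2})$ and $\Pf\chi'=\kappa\Pf\chi=1+t^2$. This gives the integrability. Let $s'$ be the $\omega$--trace of $F'=F+d\alpha=\chi'-t\omega$. Then $s'\geq2\sqrt{1+t^2}-2t>0$ and $1-\Pf F'=ts'$. Therefore
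\[
W(F')=\sqrt{(1-\Pf F')^2+s'^2}=\sqrt{1+t^2}\,s' .
\]
By Stokes' theorem and $|\alpha|=O(|z|^{-1})$, the mean of $s'$ over $B$ is $s$. Finally, $\sqrt{1+t^2}\,s=N_+(F,\mu)=N(F,\mu)$.
\end{prf}

\noindent Reversing the orientation gives the same statement for $\mu>\Pf F$ and $F^-\neq0$, with a cavity of sign $-1$ and $\pi^2\nu^2/2=(\mu-\Pf F)\vol B$.

Next we show that balanced cavities can be removed at no cost.

\begin{lem}\label{remove}
Let $F\in a$, and let $\alpha$ be a $1$--form on $M$ which is locally Lipschitz except for finitely many cavities $p_i$. Assume that their strengths are $m_i/l$ with positive integers $m_i$ and $l$, and that their signs satisfy $\sum\varepsilon_im_i^2=0$. Then there are smooth $F_j\in a$ with $e^{F_j}\to e^{F+d\alpha}$ in $L^1$.
\end{lem}

\begin{prf}
The Lipschitz map $w_m:S^3\to S^3$ which multiplies the arguments of $z_1$ and $z_2$ by $m$ has degree $m^2$, and $w_m^*\vartheta=m\vartheta$. Near $p_i$ put $v=w_{m_i}(z/|z|)$. The total degree is zero, so by Hopf's theorem $v$ extends to a locally Lipschitz map $v:M\setminus\{p_i\}\to S^3$. It lies in $W^{1,2}$, since $|dv|=O(|z|^{-1})$ near $p_i$.

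The form $\beta=\alpha-v^*\vartheta/l$ is smooth near the $p_i$. Hence $\beta$ and its distributional differential are bounded on $M$. With $G=v^*d\vartheta/l$ we have $G\wedge G=0$, and so
\[
e^{F+d\alpha}=e^{F+d\beta}\wedge(1+G).
\]
Smooth maps are dense in $W^{1,2}(M,S^3)$, because $S^3$ is $2$--connected~\cite{bezh88},~\cite{ha94}. Choose smooth maps $v_j\to v$. The forms $G_j=v_j^*d\vartheta/l$ are exact, satisfy $G_j\wedge G_j=0$, and tend to $G$ in $L^1$. By mollification, choose smooth $\beta_j$ with $d\beta_j\to d\beta$ boundedly almost everywhere. Then $F_j=F+d\beta_j+G_j$ lies in $a$, and $e^{F_j}=e^{F+d\beta_j}\wedge(1+G_j)$ converges as claimed.
\end{prf}

\begin{trivlist}\item[]{\bf Proof of Proposition~\ref{relax}:}
Exact forms take any value at a given point. By transversality, after adding a small exact form to $F$, we may assume that $F^+$ and $F^-$ vanish only on a null set. Fix $\epsilon>0$ and let $\Omega=\{\Pf F\neq\mu\}$. Outside $\Omega$ we have $W(F)=N(F,\mu)$.

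At almost every $x\in\Omega$, apply Lemma~\ref{model} or its mirror image to $F(x)$ and $\mu(x)$ in normal coordinates. Rescale by $R$ and use dominated convergence. For all small $R$, the resulting ellipsoid $B\subset\Omega$ and cavity $(\nu,\varepsilon)$ satisfy
\begin{equation}\label{good}
\begin{split}
\Big|\int_Be^{-\phi}\big(W(F+d\alpha)-N(F,\mu)\big)\varpi\Big|&<\epsilon\vol B,\\
\Big|\,\varepsilon\frac{\pi^2}2\nu^2-\int_B(\Pf F-\mu)\varpi\Big|&<\epsilon\vol B .
\end{split}
\end{equation}
The shape of $B$ depends only on $x$, so Vitali's covering theorem applies. It gives finitely many disjoint closed ellipsoids of this kind which cover $\Omega$ up to volume $\epsilon$. Shrinking them slightly, we preserve~\eqref{good} and arrange that all strengths have the form $m_i/l$. Let $\alpha$ be the sum of the corresponding forms, and put $\iota=\sum\varepsilon_im_i^2$. Summing~\eqref{good} and using $\int(\Pf F-\mu)\varpi=0$ gives
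\[
E(F+d\alpha)\le\int_Me^{-\phi}N(F,\mu)\varpi+K\epsilon,\qquad|\iota|/l^2\le K\epsilon,
\]
with $K$ independent of $\epsilon$.

It remains to balance the cavities. Choose $|\iota|$ disjoint coordinate balls of small radius $R$ outside the ellipsoids, with orientation opposite to the sign of $\iota$. On each, add $\alpha'=h(|z|/R)\vartheta$ to $\alpha$, where $h$ is smooth and decreasing, equal to $1/l$ near $0$ and to $0$ near $1$. Then $\int|d\alpha'|=O(R^2)$, and $\int|d\alpha'\wedge d\alpha'|=\pi^2/l^2$ by~\eqref{shell}. For small $R$ the energy thus grows by at most $K|\iota|/l^2+\epsilon$. Now Lemma~\ref{remove} applies and gives smooth forms in $a$ whose energies converge to $E(F+d\alpha)$.
\hfill$\blacksquare$\end{trivlist}

\subsection{Minimisers}

\begin{trivlist}\item[]{\bf Proof of Theorem~\ref{four}:}
(i) The smooth closed even forms in the class $e^a$ are the forms $T=1+F+\mu\varpi$ with $F$ and $\mu$ as in Proposition~\ref{relax}. Let $I$ be the infimum of $\int e^{-\phi}N(T)\varpi$ over them. The Hahn--Banach theorem gives a linear functional which is bounded by this $L^1$--norm, vanishes on exact forms, and equals $I$ on the class $e^a$. It is represented by a bounded closed form $\rho$ satisfying~\eqref{dualnorm}. By Proposition~\ref{relax} and~\eqref{easy},
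\[
\inf_{F\in a}E(F)\le I=\langle[\rho],\gamma_a\rangle\le b(\gamma_a)\le\inf_{F\in a}E(F).
\]

(ii) A form $\rho$ satisfies~\eqref{dualnorm} at a point, with equality for $T=e^F$, exactly when it is a subgradient of $e^{-\phi}N$ at $e^F$. This means that the functional $T\mapsto\star[T\wedge\rho]^4$ equals
\begin{equation}\label{sub}
e^{-\phi}\big(u\,dN_++(1-u)\,dN_-\big)\big|_{e^F}\quad\text{for some }u\in[0,1].
\end{equation}
Comparing the coefficients of $\mu$, we find that the degree zero part of $\rho$ is
\begin{equation}\label{rho0}
\rho^0=e^{-\phi}\,\frac{\Pf F+1-2u}{W(F)} .
\end{equation}
Moreover, $G\mapsto e^{-\phi}W(G)-\star[e^G\wedge\rho]^4$ has a minimum at $G=F$. Differentiating gives
\begin{equation}\label{rho2}
\rho^2+\rho^0F=e^{-\phi}\,\frac{\star F+(\Pf F)\,F}{W(F)} .
\end{equation}

Assume (A). Then~\eqref{bi} holds. For the calibration $\rho$ found in (i), equality holds in~\eqref{dualnorm} at $T=e^F$ almost everywhere. As $\rho$ is closed, $\rho^0$ is constant. By~\eqref{rho0} this constant lies between the two sides of~\eqref{test}, which proves (C).

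Assume (C), and choose a constant $\rho^0$ between the two sides of~\eqref{test}. Then~\eqref{rho0} defines a smooth function $u:M\to[0,1]$, and~\eqref{sub} defines a smooth calibration which calibrates $F$. Its $2$--form part is closed by~\eqref{rho2} and~\eqref{bi}. This proves (B). Finally, (B) implies (A) by~\eqref{easy}.
\hfill$\blacksquare$\end{trivlist}

\begin{ex}
Every solution of~\eqref{bi} with $|\Pf F|\le1$ is a global minimiser, whatever the metric and the dilaton. Indeed, we can take $\rho^0=0$.
\end{ex}

\subsection{K\"ahler surfaces}

Let $(M,\omega)$ be a compact K\"ahler surface with $\phi=0$, and let $a$ be a real $(1,1)$--class. We write $\omega^2$, $a\cdot\omega$ and $a^2$ for intersection numbers. Assume $a\cdot\omega>0$, and put
\[
t=\frac{\omega^2-a^2}{2\,a\cdot\omega},\qquad Z=\frac12\int_M(\omega+ia)^2,\qquad\text{so that}\quad|Z|=\sqrt{1+t^2}\;a\cdot\omega .
\]
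For any $F\in a$ define $s$ by $F\wedge\omega=s\varpi$. Then $W(F)\geq|1-\Pf F+is|$, whence the {\em BPS bound} $E(F)\geq|Z|$. Equality means that $F$ has type $(1,1)$ and $1-\Pf F=ts$ with $s\geq0$. This is the deformed Hermitian Yang--Mills equation. Jacob and Yau~\cite{jaya17} showed that it is solvable if and only if $a+t[\omega]$ is a K\"ahler class.

\begin{cor}\label{kahler}
We always have $\inf_{F\in a}E(F)=|Z|$. The infimum is attained by a smooth form if and only if $a+t[\omega]$ is a K\"ahler class.
\end{cor}

\begin{prf}
We have to show $b(\gamma_a)\le|Z|$. The class $a+t[\omega]$ has square $(1+t^2)\omega^2>0$. By the Hodge index theorem its product with $\omega$ is positive, so it is pseudo--effective. Its Zariski decomposition~\cite{bo04} reads $a+t[\omega]=P+[\Sigma]$, where $P$ is nef, $\Sigma$ is an effective real divisor, $P\cdot\Sigma=0$ and $\Sigma^2\le0$. Thus $P^2\geq(1+t^2)\omega^2$.

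For $\delta>0$, Yau's theorem~\cite{ya78} gives a K\"ahler form $\chi\in P+\delta[\omega]$ with constant $\Pf\chi\geq1+t^2$. Put $F=\chi-t\omega$, $s=\tr_\omega F$ and $\mu=1-ts$. As in Lemma~\ref{model}, we have $s>0$, $\mu\le\Pf F$ and $N(F,\mu)=\sqrt{1+t^2}\,s$. Consider the closed current
\[
T_\delta=1+F+\mu\varpi+e^{-t\omega}\wedge[\Sigma].
\]
Its class has components $1$, $a+\delta[\omega]$ and $a^2/2-t\delta\omega^2$, and so tends to $e^a$ as $\delta\to0$. For a smooth closed calibration $\rho$ we obtain
\[
\int_MT_\delta\wedge\rho\le\sqrt{1+t^2}\Big(\int_Ms\,\varpi+\Sigma\cdot\omega\Big)=\sqrt{1+t^2}\,(a\cdot\omega+\delta\omega^2).
\]
Hence $\langle[\rho],\gamma_a\rangle\le|Z|$. Since $C=0$, smoothing shows that smooth calibrations suffice to compute $b(\gamma_a)$. Now apply Theorem~\ref{four}.
\end{prf}

\begin{ex}
Let $M$ be the blow--up of $\C P^2$ at a point, with line class $e_0$ and exceptional class $e_1$. Take $[\omega]=3e_0-e_1$ and $a=e_0+2e_1$. Then $t=11/10$ and $(a+t[\omega])\cdot e_1<0$. So the line bundle with first Chern class $a$ has no minimising connection, although the energies of its connections come arbitrarily close to $|Z|=\sqrt{221}/2$.
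\end{ex}

\section{T--duality}\label{tduality}

We return to arbitrary $n$, $H$ and $C$. Let $M\to X$ be a principal $\R/\Z$--bundle such that $g$, $H$, $\phi$ and $C$ are invariant. The metric determines a connection form $\theta$ with curvature $\kappa=d\theta$, and we write
\[
g=\bar g+R^2\theta^2,\qquad H=\bar H+\kappa^\top\wedge\theta,
\]
with $\bar g$, $R$, $\bar H$ and $\kappa^\top$ defined on $X$. Assume that the closed form $\kappa^\top$ has integral periods. Following~\cite{bem04}, let $M^\top\to X$ be a circle bundle with a connection $\theta^\top$ of curvature $\kappa^\top$, and put
\[
g^\top=\bar g+R^{-2}(\theta^\top)^2,\qquad H^\top=\bar H+\kappa\wedge\theta^\top,\qquad\phi^\top=\phi-\ln R .
\]
The T--dual of an invariant form $\rho=\rho_0+\theta\wedge\rho_1$ is $\rho^\top=\rho_1-\theta^\top\wedge\rho_0$. This defines $C^\top$. A direct computation gives
\begin{equation}\label{rules}
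d_{H^\top}\rho^\top=-(d_H\rho)^\top,\qquad|\rho^\top|=R\,|\rho|,\qquad\rho^{\top\top}=-\rho .
\end{equation}

\begin{definition}
The {\em T--dual} of a brane $(L,j,\mc F)$ in $M$ is the circle bundle $L^\top=L\times_XM^\top$, with its projection to $M^\top$ and the $2$--form $\mc F^\top=\mc F-j^*\theta\wedge\theta^\top$. We orient it by $-\theta^\top$ followed by the orientation of $L$.
\end{definition}

\noindent This is a brane, because $d(\theta\wedge\theta^\top)=H^\top-H$. No assumption is made on the position of $L$ relative to the circle action. If $L$ is transversal to the action, then $L^\top$ is immersed, and its dimension has gone up by one as in~\cite{gmwi06}.

\begin{thm}\label{tdual}
For every brane $L$ in $M$,
\[
\mc E(L^\top)=\mc E(L)\qquad\text{and}\qquad m(L^\top)=m(L).
\]
In particular, $L$ is minimising if and only if $L^\top$ is. Moreover, $L$ is calibrated by an invariant admissible calibration $\rho$ if and only if $L^\top$ is calibrated by $\rho^\top$.
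\end{thm}

\begin{prf}
For invariant $\rho$ we have $e^{\theta\wedge\theta^\top}\wedge\rho^\top=\rho_1-\theta^\top\wedge\rho$. The first term does not contribute in top degree on $L^\top$. So the spinors of $L$ and $L^\top$, taken in corresponding frames, satisfy
\[
\rho^\top(\tau^\top)=\rho(\tau).
\]
By~\eqref{rules} this gives $|\tau^\top|=|\tau|/R$, that is, $e^{-\phi^\top}|\tau^\top|=e^{-\phi}|\tau|$. Integrating over the fibres, we obtain $E(L^\top)=E(L)$ and $I_{\rho^\top}(L^\top)=I_\rho(L)$. Hence $\mc E(L^\top)=\mc E(L)$.

These pointwise identities apply to any $(\ell,F)$. Together with Lemma~\ref{spinor} they show that $\rho$ is a calibration if $\rho^\top$ is one, and the converse follows by symmetry. By~\eqref{rules}, T--duality is therefore a bijection between invariant admissible calibrations. It preserves the pairing with the charges $\gamma$ of $L$ and $\gamma^\top$ of $L^\top$. This proves the last assertion.

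The circle acts trivially on de Rham cohomology, hence unipotently on $d_H$--cohomology by the degree filtration. Being compact, it acts trivially there as well. So the average of an admissible calibration $\rho$ over the circle is an admissible calibration with the same class $[\rho-C]$. Consequently $b(\gamma)$ and $b(\gamma^\top)$ are computed by invariant calibrations, and they are equal. Theorem~\ref{main} now gives $m(L^\top)=m(L)$.
\end{prf}

\end{document}
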